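\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Asymptotic Behavior and Stability of Equilibria for the Three Dimensional Maxwell--Landau--Lifshitz--Gilbert System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded ferromagnet, conducting or not, is coupled to Maxwell's equations in the whole space, with initial radiation in a weighted $L^2$ space. We treat both strong solutions and the weak solutions obtained by penalization. Unless the exchange energy stays concentrated at small scales for all large times, the solution splits into a single static state, a free electromagnetic wave, and a remainder that decays algebraically in the energy norm. We also prove that a regular equilibrium is stable under $H^1$ perturbations if and only if it is a local minimizer of the micromagnetic energy. In the stable case all nearby solutions of this class converge. Equilibria are not assumed to be isolated or nondegenerate.
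\medskip

\noindent\textbf{Keywords}: Micromagnetics, Landau--Lifshitz--Gilbert equation, Maxwell's equations, convergence to equilibrium, \L ojasiewicz--Simon inequality.\\
\textbf{AMS Subject Classification}: 35B40, 35B35, 35Q60, 82D40.
\end{abstract}

\section{Introduction}

The subject of this paper is the Maxwell--Landau--Lifshitz--Gilbert system of ferromagnetism (cf.\ \cite{Br,Vi,CF})
\begin{align}
&m_t-\alpha\, m\times m_t=-m\times\big(\Delta m-\nabla\varphi(m)+h+H\big)&&\text{in }\Omega\times(0,\infty),\label{llg}\\
&E_t-\curl H+\sigma\chi E=0&&\text{in }\R^3\times(0,\infty),\label{m1}\\
&(H+\chi m)_t+\curl E=0&&\text{in }\R^3\times(0,\infty).\label{m2}
\end{align}
The body occupies a smooth bounded connected open set $\Omega\subset\R^3$. Its indicator function is $\chi$, and $\chi m$ is the extension of $m$ by zero. The magnetization $m$ takes values in the unit sphere $\Sp$, while $E$ and $H$ are the electric and magnetic fields. The constants $\alpha>0$ and $\sigma\ge0$ are the Gilbert damping and the conductivity, and $h\in L^\infty(\Omega;\R^3)$ is a static applied field. The anisotropy density $\varphi$ is real analytic near $\Sp$, and we extend it to a function in $C_c^\infty(\R^3)$. We impose $\partial_\nu m=0$ on $\partial\Omega$ and take initial data of finite energy:
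\begin{equation}\label{data}
m_0\in H^1(\Omega;\Sp),\qquad E_0,H_0\in L^2(\R^3),\qquad \dv(H_0+\chi m_0)=0 .
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto divergence free fields, and let $Q=I-\Pi$. In a steady state $H$ equals the stray field $H_d(m)=-Q(\chi m)$, and $m$ is a critical point of the micromagnetic energy
\[
\cE(m)=\int_\Omega\Big(\frac12|\nabla m|^2+\varphi(m)-h\cdot m\Big)dx+\frac12\int_{\R^3}|H_d(m)|^2dx
\]
on $H^1(\Omega;\Sp)$. A critical point that belongs to $H^2(\Omega)$ will be called a \emph{regular equilibrium}. Static micromagnetics \cite{Br} presumes that the dynamics settles at an equilibrium, and that the stable equilibria are the local minimizers of $\cE$. We examine both statements for the full system.

Global weak solutions were constructed by Visintin \cite{Vi} and by Carbou and Fabrie \cite{CF}. The penalization method we use goes back to Alouges and Soyeur \cite{AS}, who also proved nonuniqueness for the exchange equation. Partially regular solutions in three dimensions were obtained by Melcher \cite{Me} and, with Maxwell's equations, by Ding, Liu and Wang \cite{DLW}. The closest earlier result on the long-time behavior is that of \cite{CF}: every point of the $\omega$-limit set of a weak solution is stationary. This does not decide whether the $\omega$-limit set is a single point. For the model without exchange, attraction to the set of stationary states in one dimension is proved in \cite{JKV}, and the three dimensional problem is studied in \cite{JMR}. In the magnetostatic approximation $H=H_d(m)$, stability under smooth perturbations is known for small ellipsoids \cite{AB} and under a coercivity condition on the linearized equation \cite{DL}. Recently Soenjaya \cite{So} proved convergence to a single equilibrium for a magnetostatic Landau--Lifshitz--Bloch equation. That model has no radiation and no constraint $|m|=1$, and its solutions become regular immediately. To our knowledge, convergence to a single equilibrium and stability of general local minimizers have not been proved for \eqref{llg}--\eqref{m2}, even for smooth solutions.

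The system has a basic energy law, namely
\[
\frac{d}{dt}\Big[\cE(m)+\frac12\int_{\R^3}\big(|E|^2+|\Pi H|^2\big)dx\Big]=-\int_\Omega\big(\alpha|m_t|^2+\sigma|E|^2\big)dx .
\]
There are two obstacles to using it. First, part of the energy escapes to infinity and is never dissipated. The total energy therefore need not tend to the energy of a steady state, and its excess cannot be bounded by a power of the dissipation. Second, equation \eqref{llg} is energy supercritical, and a map that is $H^1$-close to a regular equilibrium can be singular.

We now specify the class of solutions. For $0<\eps\le1$, problem $(P_\eps)$ consists of \eqref{m1}--\eqref{m2} with $u$ in place of $m$, the same boundary and initial conditions, and
\begin{equation}\label{pen}
\alpha u_t+b(u)\times u_t=\Delta u-\eps^{-2}(|u|^2-1)u-\nabla\varphi(u)+h+H,
\end{equation}
where $b(u)=u/\max\{1,|u|\}$. Problem $(P_0)$ is the original problem, with $|u|=1$. In both cases a solution is required to satisfy
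\begin{equation}\label{class}
u\in H^1_{loc}([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);H^2(\Omega)),\quad E,H\in C([0,\infty);L^2(\R^3)).
\end{equation}
Solutions of $(P_0)$ are called \emph{strong}.

\begin{definition}
A triple $(m,E,H)$ is an \emph{admissible solution} if there are $\eps_j\in[0,1]$ with $\eps_j\to0$, and solutions $(u_j,E_j,H_j)$ of $(P_{\eps_j})$ with data \eqref{data}, such that $u_j\to m$ in $C_{loc}([0,\infty);L^2(\Omega))$ and $(E_j,H_j)(t)\rightharpoonup(E,H)(t)$ in $L^2(\R^3)$ for every $t\ge0$.
\end{definition}

Admissible solutions exist for all data \eqref{data} and are weak solutions (Proposition \ref{exist}). Every strong solution is admissible, with $\eps_j\equiv0$. Write $\Omega_r(x)=\Omega\cap B_r(x)$ and
\[
e_\eps(u)=\frac12|\nabla u|^2+W_\eps(u),\qquad \Theta_\eps(u,r)=\sup_{x\in\overline\Omega}\frac1r\int_{\Omega_r(x)}e_\eps(u),
\]
where $W_\eps(u)=(|u|^2-1)^2/(4\eps^2)$ for $\eps>0$ and $W_0=0$. We measure the concentration of an admissible solution, together with its approximating sequence, by
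\[
\Theta(t,r)=\limsup_{j\to\infty}\Theta_{\eps_j}(u_j(t),r).
\]
For a strong solution this is just $\Theta_0(m(t),r)$.

Throughout the paper $s>\frac12$ is fixed, and the radiative part $V_0=(\Pi E_0,\Pi H_0)$ of the data is assumed to satisfy
\begin{equation}\label{loc}
\mu:=\|(1+|x|)^sV_0\|_{L^2(\R^3)}<\infty .
\end{equation}
This holds for static initial fields, since then $V_0=0$. It holds with any $s<\frac32$ if $E_0,H_0$ have compact support. Let $A(E,H)=(\curl H,-\curl E)$, so that $e^{tA}$ is the free Maxwell group. Our main results are the following.

\begin{theorem}\label{T1}
There are $\eta_0=\eta_0(\Omega)>0$ and $r_0=r_0(\Omega,\varphi,h)>0$ with the following property. Let $(m,E,H)$ be an admissible solution whose data, of any size, satisfy \eqref{data} and \eqref{loc}. Suppose that
\begin{equation}\label{nc}
\liminf_{t\to\infty}\Theta(t,r)<\eta_0\quad\text{for some }r\in(0,r_0].
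\end{equation}
Then there are a regular equilibrium $m_\infty$, a pair of divergence free fields $V_+\in L^2(\R^3)$ and constants $C,\kappa>0$ such that, for all $t\ge0$,
\begin{multline}\label{conv}
\|m(t)-m_\infty\|_{H^1(\Omega)}\\
+\big\|(E,H)(t)-(E_\infty,H_d(m_\infty))-e^{tA}V_+\big\|_{L^2(\R^3)}\le C(1+t)^{-\kappa}.
\end{multline}
The electrostatic field $E_\infty$ is determined by $E_0$ (see Section 2).
\end{theorem}

\begin{theorem}\label{T2}
Let $m^*$ be a regular equilibrium that minimizes $\cE$ in a neighborhood of $m^*$ in $H^1(\Omega;\Sp)$. There are $a_0,\beta,C>0$ such that, whenever the data \eqref{data} satisfy
\[
a:=\|m_0-m^*\|_{H^1(\Omega)}+\|E_0\|_{L^2(\R^3)}+\mu\le a_0,
\]
every admissible solution obeys
\begin{equation}\label{stab}
\sup_{t\ge0}\Big(\|m(t)-m^*\|_{H^1(\Omega)}+\|(E,H)(t)-(0,H_d(m^*))\|_{L^2(\R^3)}\Big)\le Ca^\beta .
\end{equation}
Moreover, the conclusion of Theorem \ref{T1} holds, with $\cE(m_\infty)=\cE(m^*)$.
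\end{theorem}

\begin{theorem}\label{T3}
Let $m^*$ be a regular equilibrium that is not a local minimizer of $\cE$ in $H^1(\Omega;\Sp)$. There are $\delta>0$ and data $(m_0,0,H_d(m_0))$, with $m_0$ arbitrarily close to $m^*$ in $H^1$, for which every admissible solution satisfies $\liminf_{t\to\infty}\|m(t)-m^*\|_{L^2(\Omega)}\ge\delta$.
\end{theorem}

Condition \eqref{nc} concerns one scale and one sequence of times, and it allows singularities along the way. For a strong solution it is necessary for \eqref{conv}. By H\"older's inequality, a strong solution satisfies it if $m(t)$ is bounded in $W^{1,p}$, $p>3$, along some sequence $t\to\infty$. No such hypothesis is needed in Theorems \ref{T2} and \ref{T3}, or for the small particles of Corollary \ref{small}.

Uniqueness of the limit is an issue because equilibria often form continua. For instance, if $\Omega$ is a ball and $\varphi=0$, $h=0$, every constant unit vector is an equilibrium. The classical tool in this situation is the gradient inequality of \L ojasiewicz and Simon \cite{Si}. We apply it to the static part of the energy only. By the strong Huygens principle, the radiation acts back on the body as a passive term with finite memory, so the static energy satisfies an inequality with a fixed delay (Lemma \ref{delay}). We combine this with a gradient inequality for the penalized energies, which holds in an $H^1$ neighborhood up to an error that vanishes with $\eps$ (Proposition \ref{LS}).

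Several ingredients come from earlier work. Huygens' principle was used to prove relaxation in particle--field systems in \cite{KSK}. The use of elliptic monotonicity on time slices follows \cite{Me,DLW}, and small energy regularity for penalized equations goes back to \cite{CS}. Decaying forcing terms were included in the \L ojasiewicz--Simon method in \cite{HT,CJ}. We absorb the electrostatic energy into the gradient inequality in the way the kinetic energy is absorbed for liquid crystal flows in \cite{WXL}.

Section 2 contains the existence theory and the estimates for the electromagnetic field. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. Section 5 comments on the magnetostatic model and on the cases left open.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, also for fields defined on $\R^3$. Those of $L^2(\R^3)$ carry the subscript $\R^3$. The projections $\Pi$ and $Q$ act on pairs of fields componentwise. Let $H^2_N=\{u\in H^2(\Omega):\partial_\nu u=0\}$, and recall that $\|\nabla^2u\|\le C\|\Delta u\|$ on this space. We fix $R$ with $\Omega\subset B_R(0)$ and put $L=2R$. Constants $C$ do not depend on $\eps$. When $\eps=0$, it is understood that $|u|=1$.

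Let $\cE_\eps(u)=\cE(u)+\int_\Omega W_\eps(u)$ and $P_uv=v-(u\cdot v)u$. Put $\cL(u)=\nabla\varphi(u)-h-H_d(u)$ on $\Omega$, and
\begin{align*}
\tau_\eps(u)&=-\Delta u+\eps^{-2}(|u|^2-1)u,& G_\eps(u)&=\tau_\eps(u)+\cL(u)\quad(\eps>0),\\
\tau_0(u)&=-\Delta u-|\nabla u|^2u,& G_0(u)&=\tau_0(u)+P_u\cL(u).
\end{align*}
Thus $G_\eps$ is the $L^2$ gradient of $\cE_\eps$, and regular equilibria are the unit fields in $H^2_N$ with $G_0=0$. If $\|u\|\le2|\Omega|^{1/2}$, then
\begin{equation}\label{K0}
\|\tau_\eps(u)\|\le\|G_\eps(u)\|+K_0,\qquad K_0:=|\Omega|^{1/2}\big(\|\nabla\varphi\|_{L^\infty}+\|h\|_{L^\infty}+2\big).
\end{equation}
For a solution of $(P_\eps)$ we define
\[
D=\alpha\|u_t\|^2+\sigma\|E\|^2,\qquad g=(\sigma\chi E,\chi u_t),
\]
and we extend both by zero to $t<0$. Then $\|g\|^2\le CD$, and Maxwell's equations read $(E,H)_t=A(E,H)-g$. Taking the cross product with $u$ shows that, for $\eps=0$, equation \eqref{llg} is equivalent to
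\begin{equation}\label{llg2}
\alpha u_t+u\times u_t=P_u\big(\Delta u-\nabla\varphi(u)+h+H\big).
\end{equation}

\begin{proposition}\label{exist}
Assume \eqref{data}. Problem $(P_\eps)$ has a solution for each $\eps\in(0,1]$. For $\eps\in[0,1]$, every solution satisfies
\begin{equation}\label{law}
\frac{d}{dt}\Big[\int_\Omega\big(e_\eps(u)+\varphi(u)-h\cdot u\big)+\frac12\|(E,H)\|_{\R^3}^2\Big]=-D
\end{equation}
and, with $C$ depending on the data,
\begin{equation}\label{bounds}
\sup_{t\ge0}\Big(\int_\Omega e_\eps(u)+\|(E,H)\|^2_{\R^3}\Big)+\int_0^\infty D\,dt\le C .
\end{equation}
Admissible solutions exist. Each has $|m|=1$, $m\in L^\infty(0,\infty;H^1)$ and $m_t\in L^2(0,\infty;L^2)$, and solves \eqref{llg}--\eqref{m2} weakly, with $m\times\Delta m=\dv(m\times\nabla m)$ and the natural boundary condition.
\end{proposition}

\begin{proof}
The argument is standard (cf.\ \cite{AS,CF}). In the class \eqref{class} we have $u\in C([0,\infty);H^1)$, and we may test \eqref{pen} or \eqref{llg2} with $u_t$. Adding the energy identity for Maxwell's equations gives \eqref{law}. Since $\|u\|^2\le|\Omega|+C\eps(\int_\Omega e_\eps(u))^{1/2}$, the bound \eqref{bounds} follows.

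For $\eps>0$, project \eqref{pen} onto the span of finitely many Neumann eigenfunctions and keep Maxwell's equations unchanged. The projection of $v\mapsto\alpha v+b(u)\times v$ is coercive and depends in a Lipschitz way on $u$. We therefore get a semilinear evolution equation with locally Lipschitz nonlinearity. Its solution obeys \eqref{law}, so it is global. As $H^1\subset L^6$, the equation bounds $\Delta u$ in $L^2(0,T;L^2)$ independently of the number of modes. The Aubin--Lions lemma gives a limit that solves $(P_\eps)$.

By \eqref{bounds}, along some sequence $\eps_j\to0$ the maps $u_j$ converge in $C_{loc}([0,\infty);L^p)$ for all $p<6$, and $\nabla u_j$, $g_j$ converge weakly in $L^2_{loc}([0,\infty);L^2)$. Duhamel's formula gives weak convergence of the fields at each time, so the limit is admissible. The same convergences hold for the approximating sequence of any admissible solution. They allow us to pass to the limit in the cross product of $u_j$ with \eqref{pen} or \eqref{llg2}, which yields \eqref{llg}.
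\end{proof}

Next we separate the static and radiative parts of the field. Since $QA=0$, we have $QH=H_d(u)$ and $(QE)_t=-\sigma Q(\chi E)$. If $\sigma>0$, let $Z$ be the closure of $\{Q(\chi f):f\in L^2(\Omega)\}$ in $L^2(\R^3)$. If $\sigma=0$, let $Z=\{0\}$. Define $E_\infty$ as the component of $QE_0$ orthogonal to $Z$, and set
\[
z=QE-E_\infty\in Z,\qquad V=\Pi(E,H),\qquad S=\cE_\eps(u)+\frac12\|z\|_{\R^3}^2 .
\]
We call $S$ the static energy. In these variables,
\begin{gather}
(E,H)=(E_\infty+z,H_d(u))+V,\label{split}\\
V(t)=e^{tA}V_0-\int_0^te^{(t-t')A}\Pi g(t')\,dt',\label{duh}\\
\frac{d}{dt}\Big(S+\frac12\|V\|^2_{\R^3}\Big)=-D.\label{law2}
\end{gather}

\begin{lemma}\label{huy}
(i) If $f\in L^2(\R^3;\R^6)$ vanishes outside $\Omega$ and $t>L$, then $e^{tA}\Pi f=0$ in $\Omega$.

(ii) For all $t\ge0$,
\[
N(t):=\int_t^\infty\|e^{t'A}V_0\|^2dt'\le C\mu^2(1+t)^{-2s}.
\]
\end{lemma}

\begin{proof}
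Let $\Lambda=(-\Delta)^{1/2}$ on $\R^3$, and put $\mathcal K(t)=\cos(t\Lambda)+A\Lambda^{-1}\sin(t\Lambda)$. The norm of $\mathcal K(t)$ on $L^2(\R^3)$ is at most $2$. It agrees with $e^{tA}$ on divergence free fields, because $A^2=\Delta$ there. By Kirchhoff's formula it is a convolution with a distribution supported in $\{|x|=t\}$. Hence
\[
\|e^{tA}V_0\|\le2\|V_0\|_{L^2(\{t-R\le|x|\le t+R\})}.
\]
Squaring and integrating in time proves (ii).

For (i), the support property gives $\mathcal K(t)f=0$ in $\Omega$. It remains to consider $\mathcal K(t)Qf=\cos(t\Lambda)Qf$. Its value at $x\in\Omega$ is $(tM(t))'$, where $M(t)$ is the mean of $Qf$ over $\partial B_t(x)$. The field $Qf$ is harmonic outside $\overline\Omega$ and tends to zero at infinity. Thus $(tM)''=0$ for $t>L$ and $M(t)\to0$. It follows that $tM(t)$ is constant for $t>L$.
\end{proof}

\begin{lemma}\label{qlem}
Let $q=D+\|V\|^2$. There is $C=C(\Omega,\alpha,\sigma)$ such that every solution of $(P_\eps)$ satisfies
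\begin{gather}
\|G_\eps(u)\|^2+\|z\|^2_{\R^3}\le Cq\quad\text{for a.e. }t,\label{Gq}\\
\int_t^Tq\le C\Big(\int_{t-L}^TD+N(t)-N(T)\Big),\qquad 0\le t\le T.\label{intq}
\end{gather}
\end{lemma}

\begin{proof}
Equations \eqref{pen} and \eqref{llg2} give $\|G_\eps(u)\|\le(1+\alpha)\|u_t\|+\|\Pi H\|$. If $\sigma=0$ then $z=0$, so let $\sigma>0$. A field in the range of $Q$ is orthogonal to $Z$ exactly when it vanishes in $\Omega$. In particular $E_\infty=0$ in $\Omega$, so $z=E-\Pi E$ there and $\|z\|^2\le Cq$. Since $z$ is a gradient, Poincar\'e's inequality and the extension theorem provide $\psi\in H^1(\R^3)$ with $\nabla\psi=z$ in $\Omega$ and $\|\nabla\psi\|_{\R^3}\le C\|z\|$. Then $z-\nabla\psi$ is orthogonal to $Z$, and
\[
\|z\|^2_{\R^3}=(z,\nabla\psi)_{\R^3}\le C\|z\|_{\R^3}\|z\|.
\]
This proves \eqref{Gq}. By \eqref{duh} and Lemma \ref{huy}(i), $\|V(t)\|\le\|e^{tA}V_0\|+\int_{t-L}^t\|g\|$, which implies \eqref{intq}.
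\end{proof}

The next inequality will take the place of the energy law. It does not involve the radiation that has already left the body.

\begin{lemma}\label{delay}
There is $C=C(\Omega,\alpha,\sigma)$ such that every solution of $(P_\eps)$ satisfies
\begin{equation}\label{del}
S(T)+\frac12\int_t^TD\le S(t)+C\int_{t-L}^tD+CN(t),\qquad0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
We have $V_t=AV-\Pi g$, and $g$ vanishes outside $\Omega$. So \eqref{law2} gives $S'=-D+(V,g)$. For $t'\ge t$ write $V=V_1+V_2$, where $V_1(t')=e^{(t'-t)A}V(t)$. The field $V_2$ solves the same equation as $V$ and vanishes at time $t$. Therefore
\[
\int_t^T(V_2,g)\,dt'=-\frac12\|V_2(T)\|_{\R^3}^2\le0 .
\]
By \eqref{duh} and Lemma \ref{huy}(i),
\[
\|V_1(t')\|\le\|e^{t'A}V_0\|+\mathbf 1_{\{t'\le t+L\}}\int_{t-L}^t\|g\| .
\]
Consequently $\int_t^\infty\|V_1\|^2\le2N(t)+C\int_{t-L}^tD$. We conclude by using $(V_1,g)\le\frac12D+C\|V_1\|^2$.
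\end{proof}

Given an admissible solution, we write $D_j,S_j,q_j,z_j,V_j$ for the quantities attached to its approximations. The symbols $g,z,V$ then refer to the limit, which also satisfies \eqref{split} and \eqref{duh}. Passing to a subsequence of $j$ does not change the solution and does not increase $\Theta$. By Helly's theorem we may thus assume that
\[
\cD(t)=\lim_{j\to\infty}\int_0^tD_j
\]
exists for every $t$. The function $\cD$ is nondecreasing and bounded. Weak lower semicontinuity gives
\begin{equation}\label{lsc}
\int_t^T\|g\|^2\le C(\cD(T)-\cD(t)),\qquad \cE(m(t))+\frac12\|z(t)\|^2_{\R^3}\le\liminf_{j\to\infty}S_j(t).
\end{equation}
Whenever we select a time by averaging, we take it in the set of full measure on which $u_j(t)\in H^2_N$ and \eqref{Gq} holds.

\section{Results for Large Data}

\subsection{Higher-order Estimates}

The estimates of this subsection concern a single time slice.

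\begin{lemma}\label{reg}
There are $\eta_1,\rho_0\in(0,1]$, depending only on $\Omega$, with the following property. If $0<r\le\rho_0$, $0\le\eps\le r$, $u\in H^2_N$ and
\begin{equation}\label{smallE}
\Theta_\eps(u,r)+r\|\tau_\eps(u)\|^2\le\eta_1,
\end{equation}
then, with $K=K(\Omega,r)$,
\begin{equation}\label{H2}
\|u\|_{H^2}\le K,\qquad\big\||u|^2-1\big\|\le K\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate $e=e_\eps(u)$ and $\tau=\tau_\eps(u)$. Constants $C$ depend only on $\Omega$. Choose $\rho_0$ so small that the nearest point projection $\pi$ onto $\partial\Omega$ is smooth within distance $2\rho_0$ of $\partial\Omega$.

\textbf{Step 1.} We show that
\begin{equation}\label{morrey}
\int_{\Omega_\rho(x_0)}e\le C\eta_1\rho\qquad\text{for all }x_0\in\overline\Omega,\ 0<\rho\le r.
\end{equation}
For a $C^1$ vector field $X$ tangent to $\partial\Omega$, integration by parts gives
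\begin{equation}\label{poh}
\int_\Omega\big(e\dv X-\partial_iX^k\,\partial_iu\cdot\partial_ku\big)=-\int_\Omega\tau\cdot(X\cdot\nabla)u .
\end{equation}
Let $\rho\le\rho_1\le r$, and suppose that either $B_{\rho_1}(x_0)\subset\Omega$ or $x_0\in\partial\Omega$. Put $y=x-x_0$. In the first case let $Y=y$. In the second let
\[
Y=y-\big[(\pi(x)-x_0)\cdot\nu(\pi(x))\big]\,\nu(\pi(x)),
\]
which is tangent to $\partial\Omega$. In both cases $Y=y+O(|y|^2)$ and $\nabla Y=I+O(|y|)$. Fix a smooth nonincreasing function $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $J(\rho)=\int_\Omega\zeta(|y|/\rho)e$, so that $J'\ge0$. We insert $X=\zeta(|y|/\rho)Y$ in \eqref{poh} and use $3e-|\nabla u|^2\ge e$ and $\zeta'\le0$. The result is
\[
J-\rho J'\le C\rho(J+\rho J')+C\rho\|\tau\|J^{1/2}.
\]
Hence $\Phi=J/\rho$ satisfies $-\Phi'\le C\Phi+C\rho^{-1/2}\|\tau\|\Phi^{1/2}$. Integrating the corresponding inequality for $\Phi^{1/2}$, we get
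\begin{equation}\label{mono}
\Phi(\rho)\le C\big(\Phi(\rho_1)+\rho_1\|\tau\|^2\big).
\end{equation}
For $\rho\ge r/2$, \eqref{morrey} follows directly from \eqref{smallE}. For $x_0\in\partial\Omega$ it follows from \eqref{mono} with $\rho_1=r$. Now let $d=\operatorname{dist}(x_0,\partial\Omega)>0$. If $d\ge r/2$, use \eqref{mono} with $\rho_1=r/2$. If $d<r/2$, the inclusion $\Omega_\rho(x_0)\subset\Omega_{2\rho}(\pi(x_0))$ covers $d\le\rho\le r/2$, and then \eqref{mono} with $\rho_1=d$ covers $\rho<d$.

\textbf{Step 2.} We show that $\frac12\le|u|\le\frac32$ if $\eta_1$ is small. Let $\eps>0$ and $x_0\in\overline\Omega$. Put $v(y)=u(x_0+\eps y)$ on $U=B_1\cap\eps^{-1}(\Omega-x_0)$. By \eqref{morrey} and \eqref{smallE},
\[
\int_U\big(|\nabla v|^2+(|v|^2-1)^2\big)\le C\eta_1,\qquad\int_U\big|\Delta v-(|v|^2-1)v\big|^2\le\eps\|\tau\|^2\le\eta_1 .
\]
The rescaled boundaries are uniformly smooth. Sobolev's inequality bounds $v$ in $L^6(U\cap B_{3/4})$, and hence $\Delta v$ in $L^2(U\cap B_{3/4})$. The local $H^2$ estimate for the Neumann problem then bounds $v$ in $C^{1/2}(U\cap B_{1/2})$. If $||v(0)|-1|>\frac12$, this forces $\int_U(|v|^2-1)^2\ge c(\Omega)>0$. That is impossible for small $\eta_1$.

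\textbf{Step 3.} We claim that
\begin{equation}\label{boch}
\|\Delta u\|^2\le C\|\tau\|^2+C\|\nabla u\|_{L^4}^4 .
\end{equation}
This is clear for $\eps=0$. For $\eps>0$ let $\lambda=\eps^{-2}(|u|^2-1)$. Since $\lambda u=\tau+\Delta u$, Step 2 gives $\|\lambda\|\le2(\|\tau\|+\|\Delta u\|)$. Moreover,
\[
\|\Delta u\|^2+(\tau,\Delta u)=(\lambda u,\Delta u)=-\int_\Omega\lambda|\nabla u|^2-\frac{\eps^2}2\|\nabla\lambda\|^2\le\|\lambda\|\,\|\nabla u\|^2_{L^4}.
\]
Young's inequality yields \eqref{boch}.

\textbf{Step 4.} We estimate $\|\nabla u\|_{L^4}$ by the argument of Hedberg and Adams \cite{He,Ad}. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $\chi|\nabla^2u|$. Summing Poincar\'e's inequality over dyadic scales and using \eqref{morrey}, we obtain, for a.e.\ $x$ and all $\rho\le r$,
\[
|\nabla u(x)|\le C\rho\mathcal M(x)+\frac1{|\Omega_\rho(x)|}\int_{\Omega_\rho(x)}|\nabla u|\le C\rho\mathcal M(x)+C\eta_1^{1/2}\rho^{-1}.
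\]
The choice $\rho=\min\{r,\eta_1^{1/4}\mathcal M(x)^{-1/2}\}$ gives $|\nabla u|^4\le C\eta_1\mathcal M^2+Cr^{-4}$. By the maximal inequality,
\[
\|\nabla u\|^4_{L^4}\le C\eta_1\|\Delta u\|^2+Cr^{-4}.
\]
For small $\eta_1$ the first term can be absorbed in \eqref{boch}. This bounds $\|\Delta u\|$, and then $\|\lambda\|$, in terms of $\Omega$ and $r$. Together with Step 2 we get \eqref{H2}.
\end{proof}

\begin{lemma}\label{cpt}
Let $\eps_j\ge0$, $\eps_j\to0$. Suppose that $u_j\in H^2_N$ satisfies \eqref{H2} with $\eps=\eps_j$ and a fixed $K$, and that $u_j\to m$ in $L^2$. Then $m\in H^2_N$, $|m|=1$, $\|m\|_{H^2}\le K$, and
\[
\cE_{\eps_j}(u_j)\to\cE(m),\qquad\|G_0(m)\|\le\liminf_{j\to\infty}\|G_{\eps_j}(u_j)\| .
\]
\end{lemma}

\begin{proof}
The convergence is weak in $H^2$, strong in $H^1$ and uniform. Also $\int_\Omega W_{\eps_j}(u_j)\le K^2\eps_j^2$. This proves all assertions but the last. For the last, note that
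\[
u_j\times G_{\eps_j}(u_j)=u_j\times(-\Delta u_j+\cL(u_j))\rightharpoonup m\times G_0(m)\quad\text{in }L^2,
\]
that $|u_j|\to1$ uniformly, and that $|m\times G_0(m)|=|G_0(m)|$.
\end{proof}

\subsection{A \L ojasiewicz--Simon Inequality in the Energy Space}

Let $m^*$ be a regular equilibrium and put $\cE^*=\cE(m^*)$. We have
\[
\frac12\|\nabla u\|^2-\frac12\|\nabla m^*\|^2=\frac12\|\nabla(u-m^*)\|^2-(\Delta m^*,u-m^*),
\]
and the other terms of $\cE$ are locally Lipschitz in $L^2$. Hence, for $u\in H^1$ with $\|u-m^*\|\le1$,
\begin{equation}\label{H1}
\frac12\|\nabla(u-m^*)\|^2+\int_\Omega W_\eps(u)\le\cE_\eps(u)-\cE^*+C\|u-m^*\| .
\end{equation}
For $\delta\in(0,1]$ define
\[
\mathcal U_\eps(\delta)=\{u\in H^1:\ \|u-m^*\|\le\delta,\ \cE_\eps(u)\le\cE^*+\delta\}.
\]
Since $\nabla m^*\in L^6$, we have $\int_{\Omega_r(x)}|\nabla m^*|^2\le Cr^2$. So \eqref{H1} implies
\begin{equation}\label{near}
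|\cE_\eps(u)-\cE^*|\le C\delta,\qquad\Theta_\eps(u,r)\le C\Big(\frac\delta r+r\Big)\qquad\text{for }u\in\mathcal U_\eps(\delta).
\end{equation}

We need the following special case of a theorem of Feehan and Maridakis \cite[Theorem 2]{FM}, which extends the inequality of Simon \cite{Si}.

\begin{lemma}\label{abs}
Let a Banach space $X$ be continuously and densely embedded in a Hilbert space $\mathcal H$. Let $F$ be a $C^2$ function near $w^*\in X$ with $F'(w)v=(M(w),v)_{\mathcal H}$, where $M$ is real analytic with values in $\mathcal H$. Suppose that $M(w^*)=0$ and that $M'(w^*):X\to\mathcal H$ is Fredholm of index zero. Then there are $c>0$ and $\vartheta\in[\frac12,1)$ such that $\|M(w)\|_{\mathcal H}\ge c|F(w)-F(w^*)|^\vartheta$ for all $w$ near $w^*$ in $X$.
\end{lemma}

\begin{proposition}\label{LS}
There are $\gamma\in(\frac12,\frac{2s}{2s+1}]$, constants $\delta,C_1>0$ and a function $\omega\ge0$ with $\lim_{\eps\to0}\omega(\eps)=\omega(0)=0$ such that, for all $\eps\in[0,1]$,
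\begin{equation}\label{ls}
|\cE_\eps(u)-\cE^*|\le C_1\|G_\eps(u)\|^{2\gamma}+\omega(\eps)\qquad\text{for }u\in\mathcal U_\eps(\delta)\cap H^2_N .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $w$ near $m^*$ in $H^2_N$, put $n=w/|w|$ and
\[
F(w)=\cE(n)+\frac12\big\|\nabla|w|\big\|^2+\frac12\big\||w|-1\big\|^2 .
\]
Since $H^2$ is a Banach algebra, $n$ and $|w|$ depend analytically on $w$ in $H^2$. Both satisfy the Neumann condition. The $L^2$ gradient of $F$ is
\[
M(w)=|w|^{-1}G_0(n)+\big(-\Delta|w|+|w|-1\big)n .
\]
It vanishes at $m^*$. It is analytic with values in $L^2$, because $H^2\subset L^\infty\cap W^{1,4}$ and $\varphi$ is analytic near $\Sp$.

The terms of $M'(m^*)v$ that contain second derivatives of $v$ add up to $-P_{m^*}\Delta v-(m^*\cdot\Delta v)m^*=-\Delta v$. Each remaining term is an $L^2$ coefficient times $v$, an $L^6$ coefficient times $\nabla v$, or a bounded operator on $L^2$ applied to $v$. These terms are compact from $H^2$ to $L^2$, since $H^2$ embeds compactly in $L^\infty\cap W^{1,3}$. Thus $M'(m^*)$ is a compact perturbation of the isomorphism $1-\Delta:H^2_N\to L^2$. We apply Lemma \ref{abs} and restrict to $|w|=1$. This gives
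\begin{equation}\label{ls0}
|\cE(m)-\cE^*|\le C\|G_0(m)\|^{2\gamma}
\end{equation}
for unit fields $m$ near $m^*$ in $H^2_N$, with some $\gamma>\frac12$. As $G_0(m)$ is small there and $s>\frac12$, we may decrease $\gamma$ so that $\frac12<\gamma\le2s/(2s+1)$.

\textbf{Step 2.} For each $K$ there are $\delta',C>0$ such that \eqref{ls0} holds for all unit fields $m\in H^2_N$ with $\|m\|_{H^2}\le K$ and $\|m-m^*\|\le\delta'$. Otherwise we find such fields $m_k\to m^*$ in $L^2$ that violate \eqref{ls0} with $C=k$. Then $G_0(m_k)\to0$ in $L^2$, and $m_k\to m^*$ in $L^\infty\cap W^{1,4}$. Therefore
\[
-\Delta m_k=G_0(m_k)+|\nabla m_k|^2m_k-P_{m_k}\cL(m_k)
\]
converges in $L^2$. So $m_k\to m^*$ in $H^2$, which contradicts Step 1.

\textbf{Step 3.} By \eqref{near} and \eqref{K0}, we can choose first $r\le\rho_0$ and then $\delta$ so that two properties hold. First, $|\cE_\eps-\cE^*|\le1$ on $\mathcal U_\eps(\delta)$. Second, every $u\in\mathcal U_\eps(\delta)\cap H^2_N$ with $\|G_\eps(u)\|\le1$ satisfies \eqref{smallE}. Take $K=K(\Omega,r)$ from Lemma \ref{reg} and then $\delta',C$ from Step 2. Decrease $\delta$ so that $\delta\le\delta'$, and let $C_1=\max\{1,C\}$. Define $\omega(\eps)\in[0,1]$ as the least nonnegative number for which \eqref{ls} holds.

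Suppose that $\omega(\eps_j)>c>0$ for some sequence $\eps_j\to0$, where $\eps_j=0$ is allowed. Then there are $u_j\in\mathcal U_{\eps_j}(\delta)\cap H^2_N$ with
\[
|\cE_{\eps_j}(u_j)-\cE^*|>C_1\|G_{\eps_j}(u_j)\|^{2\gamma}+c .
\]
In particular $\|G_{\eps_j}(u_j)\|\le1$. By Lemmas \ref{reg} and \ref{cpt}, a subsequence converges to a unit field $m\in H^2_N$ with $\|m\|_{H^2}\le K$, $\|m-m^*\|\le\delta'$ and $|\cE(m)-\cE^*|\ge C_1\|G_0(m)\|^{2\gamma}+c$. This contradicts Step 2.
\end{proof}

\subsection{Convergence to Equilibrium}

We keep $m^*$ and $\gamma$ as above, let $\delta$ be any number for which \eqref{ls} holds, and put $\theta=1-\frac1{2\gamma}\in(0,\frac12)$.

\begin{lemma}\label{trap}
There is a constant $C_2$, depending only on $m^*$, $s$, $\Omega$, the coefficients of the system and an upper bound for $\mu$, with the following property. Consider an admissible solution and times $0\le t_0<T\le\infty$, and put
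\[
I(t)=\cD(T)-\cD(t)+N(t)+\mu^2(1+t)^{-2s}.
\]
Assume that
\begin{itemize}
\item[(a)] $S_j(t)\le\cE^*+\delta$ for all $t\ge t_0$, once $j$ is large enough;
\item[(b)] $\cE(m(T))\ge\cE^*$ if $T<\infty$, and $\limsup_{t\to\infty}\cE(m(t))\ge\cE^*$ if $T=\infty$;
\item[(c)] $I(t_0)\le1$ and $\|m(t_0)-m^*\|+C_2I(t_0)^\theta<\delta$.
\end{itemize}
Then $\int_{t_0}^T\|g\|\,dt\le C_2I(t_0)^\theta$.
\end{lemma}

\begin{proof}
Let $t_k=t_0+2kL$. As long as $t_{k+1}\le T$, put
\[
I_k=I(t_k),\qquad d_k=I_k-I_{k+1}\in[0,1],\qquad b_k=\mu^2(1+t_k)^{-2s}.
\]
We have $d_k\ge b_k-b_{k+1}\ge c\mu^2(1+t_k)^{-2s-1}$ and $\gamma(2s+1)\le2s$. With Lemma \ref{huy}(ii) this gives
\begin{equation}\label{bk}
N(t_k)+b_k\le Cb_k\le Cd_k^\gamma .
\end{equation}

Suppose for the moment that
\begin{equation}\label{ind}
\|m(t)-m^*\|<\delta\quad\text{on }[t_k,t_{k+1}].
\end{equation}
Below, $o(1)$ refers to $j\to\infty$ with $k$ fixed. By \eqref{intq}, there is a time $t^j\in[t_k+L,t_{k+1}]$ with $q_j(t^j)\le Cd_k+o(1)$. By (a) and \eqref{ind}, $u_j(t^j)\in\mathcal U_{\eps_j}(\delta)$ for large $j$. Hence \eqref{ls} and \eqref{Gq} yield
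\[
S_j(t^j)\le\cE^*+Cd_k^\gamma+o(1).
\]
Apply \eqref{del} with initial time $t^j$. Since $[t^j-L,t^j]\subset[t_k,t_{k+1}]$, the delay term is at most $Cd_k+o(1)$. Letting $j\to\infty$ and using \eqref{lsc} and \eqref{bk}, we obtain
\begin{equation}\label{key}
\cE(m(t))+\frac12\|z(t)\|^2_{\R^3}+\frac12\big(\cD(t)-\cD(t_{k+1})\big)\le\cE^*+Cd_k^\gamma,\qquad t\ge t_{k+1}.
\end{equation}
Take $t=T$ if $T<\infty$, and let $t\to\infty$ otherwise. By (b) and \eqref{bk},
\begin{equation}\label{rec}
I_{k+1}\le C(I_k-I_{k+1})^\gamma .
\end{equation}
It follows that
\begin{equation}\label{tele}
\int_{t_k}^{t_{k+1}}\|g\|\,dt\le Cd_k^{1/2}\le C\big(I_k^\theta-I_{k+1}^\theta\big).
\end{equation}
The first inequality comes from \eqref{lsc}. For the second we may assume $d_k>0$. If $I_{k+1}\ge I_k/2$, then \eqref{rec} gives $I_k^{1-\theta}\le Cd_k^{1/2}$, so $d_k^{1/2}\le CI_k^{\theta-1}d_k\le C(I_k^\theta-I_{k+1}^\theta)$. If $I_{k+1}<I_k/2$, then $d_k^{1/2}\le I_k^\theta\le C(I_k^\theta-I_{k+1}^\theta)$.

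We now prove \eqref{ind} by induction. Let $l\ge0$ with $t_l\le T$, and assume \eqref{ind} for all $k<l$. We sum \eqref{tele} over $k<l$ and use \eqref{lsc} on the remaining interval. This gives
\[
\int_{t_0}^{\min\{t_{l+1},T\}}\|g\|\,dt\le CI_0^\theta+CI_0^{1/2}\le C_2I_0^\theta,
\]
which defines $C_2$ independently of $l$, $t_0$ and $T$. Since $\|m_t\|\le\|g\|$, condition (c) gives \eqref{ind} for $k=l$ whenever $t_{l+1}\le T$. The last display therefore holds for every $l$ with $t_l\le T$, and the lemma follows.
\end{proof}

We turn to Theorem \ref{T1}. With $\eta_1,\rho_0$ from Lemma \ref{reg} and $K_0$ from \eqref{K0}, set
\begin{equation}\label{consts}
\eta_0=\frac{\eta_1}8,\qquad r_0=\min\Big\{\rho_0,\frac{\eta_1}{4K_0^2}\Big\}.
\end{equation}
For any sequence $T_i\to\infty$, the numbers
\[
\beta_i=\cD(T_i+1)-\cD(T_i-L)+N(T_i)+1/i
\]
tend to zero. By \eqref{intq}, for each $i$ and all large $j$ we have
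\begin{equation}\label{good}
\int_{T_i-L}^{T_i+1}D_j\le\beta_i,\qquad q_j(t_{ij})\le C\beta_i\quad\text{for some }t_{ij}\in[T_i,T_i+1].
\end{equation}
By \eqref{nc} we can choose $T_i\to\infty$ with $\Theta(T_i,r)<\eta_0$.

First we transfer this smallness to the times $t_{ij}$. For $\psi\in C^1(\overline\Omega)$, solutions of $(P_\eps)$ satisfy
\[
\frac{d}{dt}\int_\Omega\psi\,e_\eps(u)=\int_\Omega\psi\,\tau_\eps(u)\cdot u_t-\int_\Omega u_t\cdot(\nabla\psi\cdot\nabla)u .
\]
Let $\psi$ be a cut-off function for $B_{r/2}(x)$ supported in $B_r(x)$. By \eqref{bounds}, $\|u_j(t)\|\le2|\Omega|^{1/2}$ for all $t$ once $j$ is large. So \eqref{K0}, \eqref{Gq} and \eqref{bounds} bound the right-hand side by $C_r(D_j+D_j^{1/2})$, uniformly in $x$. Consequently, for large $j$,
\begin{gather*}
\Theta_{\eps_j}(u_j(t_{ij}),r/2)\le2\eta_0+C_r(\beta_i+\beta_i^{1/2}),\\
\|\tau_{\eps_j}(u_j(t_{ij}))\|\le K_0+C\beta_i^{1/2}.
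\end{gather*}
In view of \eqref{consts}, $u_j(t_{ij})$ satisfies \eqref{smallE} at the radius $r/2$ when $i$ is large and $j\ge j(i)$. So \eqref{H2} holds for these maps, with $K$ independent of $i$ and $j$.

By a diagonal argument we may assume that $t_{ij}\to\bar t_i$ as $j\to\infty$, for every $i$. Then $u_j(t_{ij})\to m(\bar t_i)$ in $L^2$. Lemma \ref{cpt}, \eqref{Gq} and \eqref{good} give
\[
\|m(\bar t_i)\|_{H^2}\le K,\qquad\|G_0(m(\bar t_i))\|^2\le C\beta_i,
\]
and also $\limsup_{j}S_j(t_{ij})\le\cE(m(\bar t_i))+C\beta_i$. We apply Lemma \ref{cpt} once more, now with all $\eps_j=0$. Along a subsequence, $m(\bar t_i)$ converges in $L^2$ to a regular equilibrium $m^*$, and $\cE(m(\bar t_i))\to\cE^*$.

We check the hypotheses of Lemma \ref{trap} for this $m^*$, with $t_0=T_i+1$ and $T=\infty$. By \eqref{del} and \eqref{good},
\[
\limsup_{j\to\infty}\ \sup_{t\ge T_i+1}S_j(t)\le\cE(m(\bar t_i))+C\beta_i ,
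\]
so (a) holds for large $i$. Condition (b) holds because $\cE(m(\bar t_i))\to\cE^*$. Finally, $I(T_i+1)\to0$ and $\|m(T_i+1)-m(\bar t_i)\|\le C\beta_i^{1/2}$, so (c) holds for large $i$. We fix such an $i$. The lemma gives $\int_0^\infty\|g\|\,dt<\infty$. Hence $m(t)$ converges in $L^2$ as $t\to\infty$, and its limit must be $m_\infty:=m^*$.

\subsection{Estimates on the Rate and the Radiation Field}

In the situation just reached, \eqref{key}--\eqref{tele} hold for every $k\ge0$. Put $p=1/\gamma-1>0$. If $I_{k+1}>0$, then
\[
I_{k+1}^{-p}-I_k^{-p}\ge c>0 .
\]
Indeed, if $I_{k+1}\ge I_k/2$, the left-hand side is at least $pI_k^{-1/\gamma}d_k$, and \eqref{rec} applies. Otherwise it is at least $2^p-1$, since $I_k\le1$. Thus $I_k\le C(1+k)^{-1/p}$. From \eqref{tele} and \eqref{key} we obtain $\kappa>0$ such that, for large $t$,
\begin{gather*}
\|m(t)-m_\infty\|\le\int_t^\infty\|g\|\le C(1+t)^{-2\kappa},\\
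\cE(m(t))+\frac12\|z(t)\|^2_{\R^3}-\cE^*\le C(1+t)^{-2\kappa}.
\end{gather*}
By \eqref{H1} with $\eps=0$, it follows that
\[
\|m(t)-m_\infty\|_{H^1}+\|z(t)\|_{\R^3}\le C(1+t)^{-\kappa}.
\]
Now define
\[
V_+=V_0-\int_0^\infty e^{-tA}\Pi g(t)\,dt .
\]
By \eqref{duh}, $\|V(t)-e^{tA}V_+\|_{\R^3}\le\int_t^\infty\|g\|$. Also $\|H_d(m)-H_d(m_\infty)\|_{\R^3}\le\|m-m_\infty\|$. Inserting these bounds in \eqref{split} gives \eqref{conv} for large $t$. On a bounded time interval, \eqref{conv} follows from \eqref{bounds} after enlarging $C$. This proves Theorem \ref{T1}. \hfill$\square$

\section{Results near Equilibria and for Small Particles}

\begin{proof}[Proof of Theorem \ref{T2}]
We decrease $\delta$ in Proposition \ref{LS} so that two further properties hold. The first is
\begin{equation}\label{min}
\cE(m)\ge\cE^*\quad\text{for all }m\in H^1(\Omega;\Sp)\text{ with }\|m-m^*\|\le\delta .
\end{equation}
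This is possible because, by \eqref{H1}, a map violating \eqref{min} lies within $C\delta^{1/2}$ of $m^*$ in $H^1$. The second is that $\Theta_\eps(u,r)\le\eta_0/2$ on $\mathcal U_\eps(\delta)$ for some fixed $r\le r_0$. This is possible by \eqref{near}.

Let $a_0<\delta$. Since $\|z(0)\|_{\R^3}\le\|E_0\|_{\R^3}$ and $\cE_\eps(m_0)=\cE(m_0)$, the energy law \eqref{law2} gives
\begin{equation}\label{en}
S_j(t)+\frac12\|V_j(t)\|^2_{\R^3}+\int_0^tD_j\le\cE^*+Ca\qquad\text{for all }t\ge0 .
\end{equation}
Let $T\in(0,\infty)$ be any time with $\|m(T)-m^*\|\le\delta$. From \eqref{en}, \eqref{min} and lower semicontinuity we get
\begin{equation}\label{en2}
\|z(T)\|^2_{\R^3}+\|V(T)\|^2_{\R^3}+\cD(T)\le Ca .
\end{equation}
Thus $I(0)\le Ca$. If $a_0$ is small, independently of $T$, Lemma \ref{trap} applies on $[0,T]$ and gives
\[
\|m(T)-m^*\|\le a+Ca^\theta\le\delta/2 .
\]
Since $m$ is continuous in $L^2$, this inequality and \eqref{en2} hold for all $T$. By \eqref{H1} and \eqref{en}, $\|m(T)-m^*\|_{H^1}^2\le Ca^\theta$. Together with \eqref{split}, \eqref{en2} and $\|E_\infty\|_{\R^3}\le a$, this proves \eqref{stab} with $\beta=\theta/2$.

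For each $t$ we have $u_j(t)\in\mathcal U_{\eps_j}(\delta)$ for large $j$. Hence $\Theta(t,r)\le\eta_0/2$, and Theorem \ref{T1} applies. The limit $m_\infty$ belongs to $\mathcal U_0(\delta)\cap H^2_N$ and satisfies $G_0(m_\infty)=0$. So \eqref{ls} gives $\cE(m_\infty)=\cE^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta$ from Proposition \ref{LS}. There are maps $m_0$ arbitrarily close to $m^*$ in $H^1(\Omega;\Sp)$ with $\cE(m_0)<\cE^*$. For the data $(m_0,0,H_d(m_0))$ we have $V_0=0$ and $z(0)=0$. So \eqref{law2} gives $\cE_{\eps_j}(u_j(t))\le\cE(m_0)$ for all $t$.

Suppose that $\|m(T_i)-m^*\|\le\delta'<\delta$ along a sequence $T_i\to\infty$. Choose $t_{ij}$ as in \eqref{good}. For large $i$ and $j\ge j(i)$, the map $u_j(t_{ij})$ lies in $\mathcal U_{\eps_j}(\delta)$. By \eqref{ls} and \eqref{Gq},
\[
0<\cE^*-\cE(m_0)\le C\beta_i^\gamma+\omega(\eps_j).
\]
Letting $j\to\infty$ and then $i\to\infty$ gives a contradiction.
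\end{proof}

For a small body, condition \eqref{nc} can be verified without assuming that the data are close to an equilibrium.

\begin{corollary}\label{small}
Fix a domain $\Omega'$, the function $\varphi$ and a bound for $\|h\|_{L^\infty}$. There are $c,\ell_0>0$ with the following property. If $\Omega=\ell\,\Omega'$ with $0<\ell\le\ell_0$, and the data satisfy \eqref{data}, \eqref{loc} and
\[
\|\nabla m_0\|^2+\|(E_0,H_0)\|^2_{\R^3}\le c\,\ell,
\]
then every admissible solution satisfies the conclusion of Theorem \ref{T1}.
\end{corollary}

\begin{proof}
Let $\eta_1,\rho_0$ be the constants of Lemma \ref{reg} for $\Omega'$. Condition \eqref{smallE} is invariant under a simultaneous dilation of $x$, $r$ and $\eps$. Hence the lemma holds on $\Omega$ with the constants $\eta_1$ and $\ell\rho_0$. Since $K_0^2=O(\ell^3)$, formula \eqref{consts} gives $r_0=\ell\rho_0$ for small $\ell$. By \eqref{law},
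\[
\Theta(t,r_0)\le\frac1{\ell\rho_0}\Big(\frac{c\,\ell}2+C\ell^3\Big)\qquad\text{for all }t\ge0.
\]
With $c=\eta_0\rho_0$ and $\ell_0$ small, the right-hand side is less than $\eta_0$.
\end{proof}

The corollary covers a uniform initial magnetization of any direction together with its stray field, since $\|H_d(m_0)\|^2_{\R^3}\le|\Omega|=O(\ell^3)$.

\section{Remarks on the Magnetostatic Model and on the Hypotheses}

In the magnetostatic model, \eqref{m1}--\eqref{m2} are replaced by $H=H_d(m)$ and $E=0$. Admissible solutions are defined in the same way. Here $V$, $z$ and $N$ vanish and $S'=-D$, so Lemmas \ref{qlem} and \ref{delay} are immediate. The arguments of Sections 3 and 4 then apply with $\mu=0$. Thus the assertions about $m$ in Theorems \ref{T1}--\ref{T3} and Corollary \ref{small} hold for this model as well.

Three questions are not settled here. We do not know whether solutions converge when \eqref{nc} fails, and in particular we do not treat equilibria with Bloch point singularities. We do not cover weak solutions that are not admissible, because the proof uses the identity \eqref{poh} for the approximations. Finally, the restriction $s>\frac12$ is what allows $\gamma>\frac12$ in \eqref{bk}, and we do not know whether \eqref{loc} can be dropped.

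\end{document}
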